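\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\sD{{\cal D}} \def\sL{{\cal L}} \def\sT{{\cal T}}
\def\bB{{\mathbb B}} \def\bR{{\mathbb R}}
\def\E{{\mathbb E}} \def\P{{\mathbb P}}
\def\eps{\varepsilon}

\begin{document}

\title{\Large\bf Time Fractional Poisson Equations\\ without Scaling or Self-Decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Kim, Kumagai and Wang estimated the fundamental solution $q(t,x,y)$ of $\partial^w_tu=\sL u+f$ when the underlying subordinator is self-decomposable and its Laplace exponent has the weak scaling property. We prove two-sided estimates for $q$ assuming only that the L\'evy density is doubling. They have a new form, and they cover all distributed order derivatives with constants independent of the distribution of orders. Under weak scaling alone, with a possibly singular L\'evy measure, we estimate $q$ by a finite iterated integral, and we find necessary and sufficient conditions for the earlier estimates to hold. We also show that, if $w\in L^{3/2}(0,1)$, strong solutions exist for every strongly continuous semigroup and every initial value. The exponent $3/2$ cannot be lowered.
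\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: 35R11, 60G51, 35K08, 45K05

\medskip\noindent
{\bf Keywords and phrases}: time fractional Poisson equation, fundamental solution, strong solution, subordinator, distributed order derivative

\section{Introduction}

Evolution equations with memory describe diffusion that is slowed down by trapping. Their probabilistic counterpart is a Markov process run on the clock of an inverse subordinator. This paper asks how little one needs to know about the subordinator in order to solve the inhomogeneous equation and to estimate its kernel from both sides.

Let $S=\{S_r;r\ge0\}$ be a subordinator with zero drift, infinite L\'evy measure $\nu$ and Laplace exponent $\phi(\lambda)=\int(1-e^{-\lambda s})\,\nu(ds)$. Put $w(t)=\nu(t,\infty)$ and $E_t=\inf\{r:S_r>t\}$. Let $\sL$ generate a strongly continuous semigroup $\{P^0_r;r\geq 0\}$ on a Banach space $\bB$. For $T_0<\infty$ we consider
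\begin{equation}\label{e:eq}
\partial^w_tu=\sL u+f\ \hbox{ on }(0,T_0],\qquad u(0)=g,
\end{equation}
where $\partial^w_tu(t)=\frac{d}{dt}\int_0^tw(t-s)(u(s)-u(0))\,ds$. The choice $\phi(\lambda)=\lambda^\beta$ gives the Caputo derivative of order $\beta$.

The case $f=0$ was solved by Chen \cite{C1}, and its kernel was estimated in \cite{CKKW1,CK1}. Chen, Kim, Kumagai and Wang \cite{CKKW2} solved \eqref{e:eq} for uniformly bounded semigroups when $S_r$ has a bounded density $\bar p(r,\cdot)$; see \cite{C2} for a recent account. If $P^0_r$ has a kernel $p^0(r,x,y)$, they showed that the source term enters through the fundamental solution
\begin{equation}\label{e:q}
q(t,x,y)=\int_0^\infty p^0(r,x,y)\,\bar p(r,t)\,dr .
\end{equation}
Their two-sided estimates for $q$ rest on two hypotheses. One is that $S_1$ is self-decomposable, that is, $\nu$ has a density and $t\nu(t)$ is non-increasing. The other is weak scaling:
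\begin{description}
\item[(S)] There are $0<\beta_1\le\beta_2<1$ and $c_1,c_2>0$ with $c_1\kappa^{\beta_1}\le\phi(\kappa\lambda)/\phi(\lambda)\le c_2\kappa^{\beta_2}$ for all $\lambda>0$ and $\kappa\ge1$.
\end{description}
The estimates of $\bar p$ used there are known under weaker hypotheses. Grzywny, Le\.zaj and Trojan \cite[Theorem A]{GLT} assume {\bf(S)} and an almost monotone L\'evy density. Cho and Kim \cite{CK2} assume that $\nu(t)$ decays at mixed polynomial rates faster than $t^{-1-\eps}$ on the scales considered. For gamma and geometric stable subordinators their theorems apply when $r$ is large, whereas \eqref{e:q} involves all $r>0$.

We have three aims: to obtain strong solutions for arbitrary initial values, to estimate $q$ without any scaling of $\phi$, and to estimate $q$ without any regularity of $\nu$.

We begin with solutions. Write $X=L^1((0,T_0);\bB)$ and $X_1=L^1((0,T_0);\sD(\sL))$, where $\sD(\sL)$ carries the graph norm. We call $u\in X$ a \emph{mild solution} of \eqref{e:eq} if, for a.e.\ $t$, the integral $\int_0^tu(s)\,ds$ lies in $\sD(\sL)$ and
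\begin{equation}\label{e:mild}
\int_0^tw(t-s)(u(s)-g)\,ds=\sL\int_0^tu(s)\,ds+\int_0^tf(s)\,ds .
\end{equation}
It is a \emph{strong solution} if in addition $u\in X_1$, so that \eqref{e:mild} can be differentiated in $t$.

\begin{thm}[{\bf Existence and uniqueness}]\label{T:wp}
For all $g\in\bB$ and $f\in X$, equation \eqref{e:eq} has exactly one mild solution, namely
\begin{equation}\label{e:u}
u(t)=\E\big[P^0_{E_t}g\big]+\E\int_0^\infty{\bf1}_{\{S_r<t\}}P^0_rf(t-S_r)\,dr .
\end{equation}
It is strong if $g\in\sD(\sL)$ and $f\in X_1+W^{1,1}((0,T_0);\bB)$. It is continuous on $[0,T_0]$, with $u(0)=g$, if $f$ is continuous on $[0,T_0]$, or if $f$ is bounded and the potential measure of $S$ is absolutely continuous.
\end{thm}

\begin{thm}[{\bf Arbitrary initial values}]\label{T:32}
{\rm(i)} If $\int_0^1w(t)^{3/2}\,dt<\infty$, then \eqref{e:u} is a strong solution for all $g\in\bB$ and $f\in X_1+W^{1,1}((0,T_0);\bB)$.

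{\rm(ii)} For each $p\in[1,3/2)$ there are a subordinator with $w\in L^p(0,1)$, a unitary group on a Hilbert space and an initial value $g$ such that the mild solution with $f=0$ is not strong.
\end{thm}

\begin{remark}\rm
Theorem \ref{T:wp} contains \cite[Theorems 1.1 and 1.3]{CKKW2}, since weak and mild solutions coincide when $\sL$ is self-adjoint. In substance it belongs to the theory of completely positive Volterra kernels \cite[Section 4]{P}. We include a short proof because our subordinators need not have bounded densities. Strong solutions for all $g$ are classical for regular parabolic kernels, including all Caputo kernels \cite[Sections 2 and 3]{P}. The point of Theorem \ref{T:32} is that a condition on the size of $w$ suffices.
\end{remark}

We turn to the estimates, which we state here in the setting of \cite[Theorem 1.4]{CKKW2}. General volume and scale functions are treated in Section \ref{S:4}. We write $f\simeq h$ if $c_1h\le f\le c_2h$. For a family $H_c$ depending on a parameter $c>0$, we write $f\asymp H_c$ if $c_1H_{c_2}\le f\le c_3H_{c_4}$. Both sides may be infinite.

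Let $(E,\rho,\mu)$ be a metric measure space in which balls of radius $r$ have measure $\simeq r^d$. Put $z=\rho(x,y)$. Suppose that one of the following holds for all $r>0$ and $x,y\in E$:
\begin{align}
p^0(r,x,y)&\simeq r^{-d/\alpha}\wedge\frac r{z^{d+\alpha}},&&\alpha>0,\label{e:J0}\\
p^0(r,x,y)&\asymp r^{-d/\alpha}\exp\big(-c(z^\alpha/r)^{1/(\alpha-1)}\big),&&\alpha\ge2.\label{e:C0}
\end{align}
Define
$$
U(t)=\frac1{\phi(1/t)},\qquad b(t)=\int_{(0,t]}s\,\nu(ds),\qquad N(t)=\frac{t\,w(t)}{b(t)},\qquad
\Lambda=\int_{z^\alpha\wedge U(t)}^{U(t)}r^{1-d/\alpha}\,dr,
$$
and
$$
B_c=B_c(t,x,y)=\begin{cases}
U(t)^{-d/\alpha}&\hbox{if }z^\alpha\le U(t),\\
U(t)\,z^{-d-\alpha}&\hbox{if }z^\alpha>U(t)\hbox{ and \eqref{e:J0} holds},\\
U(t)^{-d/\alpha}e^{-cn}&\hbox{if }z^\alpha>U(t)\hbox{ and \eqref{e:C0} holds},
\end{cases}
$$
where $n>0$ solves $z^\alpha\phi(n/t)=n^\alpha$. In this notation the estimates of \cite{CKKW2} read
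\begin{equation}\label{e:old}
q(t,x,y)\asymp\frac{U(t)}t\,B_c+\frac{\Lambda}{t\,U(t)},\qquad t>0,\ x,y\in E.
\end{equation}
We replace both hypotheses of \cite{CKKW2} by the following one, in which $T\in(0,\infty]$.
\begin{description}
\item[(D)] On $(0,2T)$ the measure $\nu$ has a positive density, and there is $C_0\ge1$ such that $C_0^{-1}\nu(s)\le\nu(u)\le C_0\nu(s)$ whenever $0<s\le u\le2s$ and $u<2T$.
\end{description}

\begin{thm}[{\bf Estimates without scaling}]\label{T:D0}
Assume {\bf(D)}. For $0<t<T$ and $x,y\in E$,
\begin{equation}\label{e:new}
q(t,x,y)\asymp G_c(t)\,B_c+\nu(t)\,\Lambda,\qquad\hbox{where}\quad G_c(t)=\nu(t)U(t)^2+\frac{U(t)}t\,e^{-cN(t)} .
\end{equation}
The constants depend on the subordinator only through $C_0$.
\end{thm}

The hypotheses of \cite{CKKW2} and of \cite[Theorem A]{GLT} imply $\nu(t)\simeq1/(tU(t))$. Then {\bf(D)} holds, $N$ is bounded, and \eqref{e:new} reduces to \eqref{e:old}. The global hypothesis of \cite{CK2} also implies {\bf(D)}. Beyond these classes, every distributed order derivative satisfies {\bf(D)} with $C_0=4$ and $T=\infty$. For these \eqref{e:old} can fail at both small and large times; see Example \ref{E:ex}. Even for Caputo derivatives, \eqref{e:new} sharpens \cite[Theorem 1.4]{CKKW2}, because it is uniform in $\beta\in(0,1)$.

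For the last result we keep {\bf(S)} and assume nothing else about $\nu$. For $\psi\ge0$ let
$$
\sT\psi(t)=\frac1t\int_{(0,t)}\psi(t-s)\,s\,\nu(ds).
$$

\begin{thm}[{\bf Estimates without regularity}]\label{T:S0}
Assume {\bf(S)}.
\begin{itemize}
\item[\rm(i)] For every integer $j\ge d/\alpha+1/\beta_1$,
\begin{equation}\label{e:iter}
q(t,x,y)\asymp\sT^j\big[s\mapsto s^{-1}U(s)^{j+1}B_c(s,x,y)\big](t),\qquad t>0,\ x,y\in E.
\end{equation}
\item[\rm(ii)] Let $d<2\alpha$. The lower bound in \eqref{e:old} always holds. The upper bound holds if and only if, for some $C$,
\begin{equation}\label{e:K}
\int_{(t/2,t)}\frac{U(t-s)^{2-d/\alpha}}{t-s}\,\nu(ds)\le C\,\frac{U(t)^{1-d/\alpha}}t\qquad\hbox{for all }t>0.
\end{equation}
\item[\rm(iii)] Let $d\ge2\alpha$. Then \eqref{e:old} holds if and only if $\nu$ has a density comparable to $t^{-1}\phi(1/t)$.
\end{itemize}
\end{thm}

If $\beta_1(2-d/\alpha)\ge1$, the integrand in \eqref{e:K} is at most $CU(t)^{2-d/\alpha}/t$, so \eqref{e:old} follows from {\bf(S)} alone. This threshold is sharp. For $\nu=\sum_{k\in\mathbb Z}2^{-k\beta}\delta_{2^k}$ we have $\phi(\lambda)\simeq\lambda^\beta$, and \eqref{e:K} fails as $t\downarrow1$ whenever $\beta(2-d/\alpha)<1$.

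Condition \eqref{e:K} has a precedent in the criterion of Caravenna and Doney \cite{CD} for the strong renewal theorem. Closest is Doney's version for weighted renewal sums \cite{D}, where the same kind of integral and the same threshold appear. Those are limit theorems at infinity under regular variation, proved by decomposing paths according to their large jumps.

Our method is different. The proofs in \cite{CKKW2} start from pointwise bounds on $\bar p(r,t)$ for all $r$, but averages in $r$ are mostly enough for \eqref{e:q}. We control them through the classical convolution equation for infinitely divisible laws \cite[Chapter III]{SvH}, which says that $\bar p(r,\cdot)=r\,\sT\bar p(r,\cdot)$. Another recursion is used to pass from averaged to local estimates in \cite{CSZ}.

Section \ref{S:2} proves Theorems \ref{T:wp} and \ref{T:32}. Section \ref{S:3} constructs $q$ and records the consequences of the convolution equation. Section \ref{S:4} contains the density estimates and the general estimates for $q$; the latter are proved in the appendix. The letters $c$ and $C$ denote positive constants that may change at each occurrence.

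\section{Mild and strong solutions}\label{S:2}

Let $\pi_r$ be the law of $S_r$. Put
$$
F(r,t)=\P(S_r\le t),\qquad h(r,t)=\int_{[0,t)}w(t-s)\,\pi_r(ds).
$$
All convolutions are taken on $[0,\infty)$. The first lemma is standard.

\begin{lemma}\label{L:F}
Let $t>0$.
\begin{itemize}
\item[\rm(i)] $\P(E_t\le a)=1-F(a,t)=\int_0^ah(r,t)\,dr$ for every $a>0$.
\item[\rm(ii)] $F(r,t)$ is positive, and it decays faster than every exponential as $r\to\infty$.
\item[\rm(iii)] Let $n\ge1$ and $r_*=n/\phi(n/t)$. Then $U(t)\le r_*\le nU(t)$,
$$
F(r,t)\le e^{n(1-r/r_*)}\quad\hbox{and}\quad F(r_*/4,t/2)\ge e^{-n}/2 .
$$
\end{itemize}
\end{lemma}

\pf Since $S$ has no drift, $S_{E_t}>t$ almost surely \cite[Theorem III.4]{Be}. Up to null sets, both $\{E_t\le a\}$ and $\{S_a>t\}$ are therefore the event that $S_{r-}\le t<S_r$ for exactly one $r\le a$. As $S$ is strictly increasing, the compensation formula gives (i). Next, for $\lambda>0$,
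$$
e^{-r\phi(\lambda)}-e^{-\lambda t}\le F(r,t)\le e^{\lambda t-r\phi(\lambda)}.
$$
This gives (ii), because $\phi(\lambda)\to\infty$ and $\phi(\lambda)/\lambda\to0$ as $\lambda\to\infty$. For (iii), recall that $\phi(\lambda)\le\phi(\kappa\lambda)\le\kappa\phi(\lambda)$ for $\kappa\ge1$. Use the upper bound with $\lambda=n/t$, and the lower bound at $t/2$ with $\lambda=4n/t$. \qed

Fix $M\ge1$ and $\omega\ge0$ with $\|P^0_r\|\le Me^{\omega r}$.

\medskip\noindent{\bf Proof of Theorem \ref{T:wp}.}
For $f\in X$, the map $r\mapsto\pi_r*f$ is continuous in $X$, and $\|\pi_r*f\|_X\le F(r,T_0)\|f\|_X$. By Lemma \ref{L:F}(ii),
$$
Qf=\int_0^\infty P^0_r(\pi_r*f)\,dr
$$
defines a bounded operator on $X$ and on $X_1$. It commutes with $\sL$ and with scalar convolutions. By Fubini's theorem and Lemma \ref{L:F}(i), the function \eqref{e:u} equals $Q(f+wg)$ a.e.

Lemma \ref{L:F}(i) also gives $\frac d{dr}(\pi_r*1*f)=-\pi_r*w*f$ in $X$. So if $f\in X$ and $1*f\in X_1$, then
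$$
\frac d{dr}P^0_r(\pi_r*1*f)=P^0_r\big(\pi_r*(\sL(1*f)-w*f)\big).
$$
Integrating over $r\in(0,\infty)$ yields
\begin{equation}\label{e:Q}
1*f=Q\big(w*f-\sL(1*f)\big).
\end{equation}

(a) {\bf(Existence)} For $f\in X_1$, \eqref{e:Q} says that $\sL(1*Qf)=w*Qf-1*f$. Since $X_1$ is dense in $X$ and $\sL$ is closed, for every $f\in X$ we have $1*Qf\in X_1$ and the same identity. Applied to $f+wg$, it is \eqref{e:mild}.

(b) {\bf(Uniqueness)} A mild solution $u$ with zero data satisfies $\sL(1*u)=w*u\in X$. By \eqref{e:Q}, $1*u=0$, and so $u=0$.

(c) {\bf(Regularity)} If $g\in\sD(\sL)$ and $f\in X_1$, then $Q(f+wg)\in X_1$. If $f\in W^{1,1}$, write $f=f(0)+1*f'$. By (a), $Q(1*f')=1*Qf'\in X_1$. The constant $f(0)$ contributes $\E\int_0^{E_t}P^0_rf(0)\,dr$, which $\sL$ maps to $\E[P^0_{E_t}f(0)]-f(0)$. Hence $Qf\in X_1$.

For continuous $f$, both terms of \eqref{e:u} are continuous by dominated convergence, since $S$ is strictly increasing and $\E e^{\omega E_{T_0}}<\infty$. Suppose that $f$ is bounded and the potential measure is absolutely continuous. Then $\int_0^\infty e^{\omega r}\pi_r\,dr$ has a density $\kappa\in L^1(0,T_0)$. Choose uniformly bounded continuous $f_k\to f$ in $X$. The corresponding functions \eqref{e:u} differ from $u$ in norm by at most $M\kappa*\|f_k-f\|$, which tends to zero uniformly. \qed

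Theorem \ref{T:32} rests on a bound for the variation of $r\mapsto h(r,\cdot)$.

\begin{lemma}\label{L:BV}
For $0\le r\le r'$,
$$
\|h(r',\cdot)-h(r,\cdot)\|_{L^1(0,T_0)}\le4\big(\sqrt{r'}-\sqrt r\big)\int_0^{T_0}w(t)^{3/2}\,dt .
$$
\end{lemma}

\pf We first prove this for a finite L\'evy measure. For $I\subset(0,\infty)$, let $A_I=\int_I(\delta_u-\delta_0)\,\nu(du)$, and let $\pi^I_r$ be the law of the sum of the jumps up to time $r$ whose size is in $I$. Then $\partial_r\pi^I_r=A_I*\pi^I_r$. Differentiating the Poisson weights shows that this measure has total variation at most $r^{-1}\E|K-r\nu(I)|$, where $K$ is Poisson with mean $r\nu(I)$. Since $\pi^I_r$ is a convolution factor of $\pi_r$,
$$
\|A_I*\pi_r\|_{TV}\le\sqrt{\nu(I)/r}.
$$
Now $w=\int{\bf1}_{[0,s)}\,\nu(ds)$, and
${\bf1}_{[0,s)}*(\delta_u-\delta_0)={\bf1}_{[0,s+u)}-{\bf1}_{[0,s)}-{\bf1}_{[0,u)}$
is symmetric in $s$ and $u$. Therefore
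$$
\partial_r(w*\pi_r)=\int{\bf1}_{[0,s)}*\big(A_{[s,\infty)}+A_{(s,\infty)}\big)*\pi_r\;\nu(ds).
$$
Its norm in $L^1(0,T_0)$ is at most
$$
\frac2{\sqrt r}\int(s\wedge T_0)\,\nu([s,\infty))^{1/2}\,\nu(ds)
=\frac2{\sqrt r}\int_0^{T_0}\!\int_{(t,\infty)}\nu([s,\infty))^{1/2}\,\nu(ds)\,dt
\le\frac2{\sqrt r}\int_0^{T_0}w^{3/2}\,dt.
$$
Integrating in $r$ proves the claim for finite $\nu$. In general, delete the jumps of size at most $\eps$. As $\eps\downarrow0$, the resulting tails converge to $w$ in $L^1(0,T_0)$, and the resulting subordinators converge to $S$ almost surely. By continuity of translations in $L^1$, the inequality passes to the limit. \qed

\noindent{\bf Proof of Theorem \ref{T:32}.}
(i) By Theorem \ref{T:wp} we may take $f=0$. For $g\in\sD(\sL)$, integration by parts gives
$$
\sL u=\int_0^\infty h(r,\cdot)\,\frac d{dr}P^0_rg\,dr=-wg-\int_0^\infty P^0_rg\;d_rh(r,\cdot),
$$
where the last term is a Riemann--Stieltjes integral in $X$. Since $h(k+r,\cdot)=\pi_k*h(r,\cdot)$, Lemma \ref{L:BV} bounds the variation of $h$ on $[k,k+1]$ by $4F(k,T_0)\int_0^{T_0}w^{3/2}\,dt$. The series $\sum_ke^{\omega k}F(k,T_0)$ converges, so $\|\sL u\|_X\le C\|g\|$. As $\sD(\sL)$ is dense and $\sL$ is closed, $u\in X_1$ for every $g\in\bB$.

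(ii) Choose $\beta\in(2/3,1/p)$. Put $x_k=2^{-k!}$, $n_k=x_k^{-\beta}$ and $\nu=\sum_{k\ge1}n_k\delta_{x_k}$. Then $w(t)\le Ct^{-\beta}$, so $w\in L^p(0,1)$. Let $P^0_r$ be the translation group on complex $L^2(\bR/2\pi\mathbb Z)$, and suppose that every $g$ gives a strong solution. By the closed graph theorem, $\|\sL u\|_X\le C\|g\|$. For $g(x)=e^{ijx}$ with $j\in\mathbb N$, this reads $j\int_0^{T_0}|\E e^{ijE_t}|\,dt\le C$. By Lemma \ref{L:F}(i), the Laplace transform of $t\mapsto\E e^{ijE_t}$ is $\phi(\lambda)/(\lambda(\phi(\lambda)-ij))$. Hence
\begin{equation}\label{e:contra}
\frac{j\,|\phi(\lambda)|}{|\lambda|\,|\phi(\lambda)-ij|}\le C+je^{-T_0{\rm Re}\,\lambda}\qquad\hbox{for }{\rm Re}\,\lambda\ge1 .
\end{equation}
Take $\lambda=x_k^{-1}(n_k^{-1}+in_k^{-1/2})$ and $j=\lfloor\sqrt{n_k}\rfloor$. Since ${\rm Re}\,\lambda=x_k^{\beta-1}$, the right side stays bounded as $k\to\infty$.

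In $\phi(\lambda)=\sum_ln_l(1-e^{-\lambda x_l})$, the term $l=k$ equals $i\sqrt{n_k}+O(1)$. The terms $l<k$ add up to $O(n_{k-1})=O(n_k^{1/k})$. The terms $l>k$ contribute at most $|\lambda|\sum_{l>k}x_l^{1-\beta}=O(1)$. So for large $k$ the left side of \eqref{e:contra} is at least $c\,n_k^{3/2-1/\beta-1/k}$. This tends to infinity because $\beta>2/3$, a contradiction. \qed

\section{The fundamental solution}\label{S:3}

Let $\eta(ds)=s\,\nu(ds)$. Differentiating $\int e^{-\lambda t}\pi_r(dt)=e^{-r\phi(\lambda)}$ in $\lambda$ gives the convolution equation
\begin{equation}\label{e:St}
t\,\pi_r(dt)=r\,(\eta*\pi_r)(dt).
\end{equation}
Assume {\bf(D)}. Since $\pi_r(\{0\})=0$, \eqref{e:St} shows that
\begin{equation}\label{e:ver}
\bar p(r,t):=\frac rt\int_{[0,t)}(t-s)\,\nu(t-s)\,\pi_r(ds),\qquad 0<t<2T,
\end{equation}
is a density of $\pi_r$ on $[0,2T)$. We always use this version. Under {\bf(S)} we use the continuous version given by the next lemma, which is well known (cf.\ \cite{CKKW2,GLT}).

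\begin{lemma}\label{L:S}
Assume {\bf(S)}. There is $\theta\in(0,1)$ such that $\nu((\theta t,t])\simeq w(t)\simeq\phi(1/t)$ for all $t>0$. Each $\pi_r$ has a density $\bar p(r,\cdot)\in C^1(\bR)$, and
$$
|\partial_t^i\bar p(r,t)|\le C\phi^{-1}(1/r)^{i+1},\qquad i=0,1 .
$$
The constants depend only on those in {\bf(S)}.
\end{lemma}

\pf We have $tw(t)\le\int_0^tw(s)\,ds=\int(s\wedge t)\,\nu(ds)\simeq t\phi(1/t)$. Since $\beta_2<1$, for a large fixed $K$,
$$
Kt\,w(t)\ge\int_0^{Kt}w(s)\,ds-\int_0^tw(s)\,ds\ge t\phi(1/t).
$$
Thus $w(t)\simeq\phi(1/t)$. Since $\beta_1>0$, we have $w(\theta t)\ge2w(t)$ for a small fixed $\theta$, which proves the first claim. It follows that
$$
\int(1-\cos\xi s)\,\nu(ds)\ge(1-\cos\theta)\,\nu\big((\theta/|\xi|,1/|\xi|]\big)\ge c\,\phi(|\xi|).
$$
The second claim follows by Fourier inversion, because $\int|\xi|^ie^{-cr\phi(|\xi|)}\,d\xi\le C\phi^{-1}(1/r)^{i+1}$ by {\bf(S)}. \qed

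Let $p^0\ge0$ be a jointly measurable kernel of $P^0_r$, and define $q$ by \eqref{e:q}. For $f\geq0$, the second term of \eqref{e:u} equals $\int_0^t\int_Eq(t-s,x,y)f(s,y)\,\mu(dy)\,ds$. We also need the moments
$$
q_j(t,x,y)=\int_0^\infty r^jp^0(r,x,y)\,\bar p(r,t)\,dr,\qquad j\ge0 .
$$

\begin{prop}\label{P:id}
Under {\bf(D)} for every $t<T$, and under {\bf(S)} for every $t>0$,
\begin{equation}\label{e:id}
\bar p(r,t)=r\,\sT[\bar p(r,\cdot)](t)\qquad\hbox{and}\qquad q_j(t,x,y)=\sT[q_{j+1}(\cdot,x,y)](t).
\end{equation}
Under {\bf(D)} we also have
\begin{equation}\label{e:ph}
\bar p(r,t)\le C_0\,\frac rt\,h(r,t),\qquad r>0,\ t<T .
\end{equation}
\end{prop}

\pf Under {\bf(D)}, the first identity is \eqref{e:ver}. Under {\bf(S)} it holds a.e.\ by \eqref{e:St}. Both sides are continuous, since $\bar p(r,\cdot)$ is bounded, continuous and zero on $(-\infty,0]$. In particular, the two versions of $\bar p$ agree when both hypotheses hold. The second identity follows by Tonelli's theorem. Finally, {\bf(D)} gives $s\nu(s)\le C_0\,\nu((s,2s])\le C_0w(s)$ for $s<T$, and \eqref{e:ph} follows from \eqref{e:ver}. \qed

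The factor $r/t$ in \eqref{e:ph} was suggested heuristically in \cite[Section 4.2]{CKKW2}.

\section{Two-sided estimates}\label{S:4}

\subsection{Estimates for the density of the subordinator}

Put $R(t)=t/b(t)$, so that $N(t)=R(t)w(t)$. We omit the argument $t$ from $U$, $R$ and $N$. Since $\frac12(1\wedge s)\le1-e^{-s}\le1\wedge s$,
\begin{equation}\label{e:RU}
\tfrac12(1+N)\le R/U\le1+N .
\end{equation}

\begin{thm}\label{T:den}
Assume {\bf(D)}, and put $\delta=1/(8C_0)$ and $A=32C_0$. The following hold for $t<T$, with constants depending only on $C_0$.
\begin{itemize}
\item[\rm(i)] $\bar p(r,t)\ge c\,r\nu(t)F(r,t/2)$ for all $r>0$, and $\bar p(r,t)\le C\,r\nu(t)F(r,t)$ for $r\le\delta R$.
\item[\rm(ii)] $\displaystyle\int_a^{a+AR}\bar p(r,t)\,dr\ge c\,\frac Rt\,e^{-AN}F(a,t/2)$ for every $a\ge0$.
\item[\rm(iii)] $\displaystyle\int_0^\infty\bar p(r,t)\,F(r,t)^{-1/2}\,dr\le C\,G_c(t)$.
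\end{itemize}
\end{thm}

\pf Replacing $S_r$ by $t^{-1}S_{Rr}$ preserves $C_0$ and all three statements. So we assume that $t=1$ and $b(1)=1$. Then $R=1$ and $N=w(1)$.

(i) The lower bound follows by restricting the integral in \eqref{e:ver} to $[0,1/2]$. For the upper bound, fix $r\le\delta$ and put $f=\bar p(r,\cdot)$ and $D=r\nu(1)F(r,1)$. For $j\ge0$, let $I_j=[\frac14+2^{-j-2},1]$, and let $\eta_j$ be the restriction of $\eta$ to $(0,2^{-j-3}]$. Since $s\nu(s)\le C_0^{j+3}\nu(1)$ on $[2^{-j-3},1]$, identity \eqref{e:id} gives
$$
f\le4r\,\eta_j*f+4C_0^{j+3}D\qquad\hbox{on }I_j .
$$
On $I_j$, the function $\eta_j*f$ involves only values of $f$ on $I_{j+1}$. The measure $4r\eta_j$ has mass at most $1/(2C_0)$. Iterating $k$ times, we obtain
$$
f\le(4r)^k\,\eta_0*\cdots*\eta_{k-1}*f+8C_0^3D\qquad\hbox{on }I_0=[\tfrac12,1].
$$
The integral of the first term over $I_0$ is at most $2^{-k}$. Hence $f\le8C_0^3D$ a.e.\ on $I_0$. We use \eqref{e:id} once more, splitting the integral at $s=1/2$, and get
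$$
f(1)\le8C_0^3\,rD+C_0D\le2C_0^2D .
$$

(ii) Let $Y$ be obtained from $S$ by deleting the jumps larger than $2$. Define $w_Y$, $h_Y$ and $p_Y$ for $Y$ as $w$, $h$ and $\bar p$ were defined for $S$. For $x\le1$,
\begin{equation}\label{e:Y}
\bar p(r,x)=e^{-rw(2)}p_Y(r,x)\ge e^{-rN}p_Y(r,x).
\end{equation}
The proof of \eqref{e:ph} applies to $Y$ on $(0,1]$. Also,
$$
1\le\E Y_1=\int_0^\infty w_Y(s)\,ds=b(2)=4\int_0^1s\,\nu(2s)\,ds\le4C_0 .
$$
Put $\psi(x)=\int_{1/A}^Ap_Y(r,x)\,dr$. By \eqref{e:ph} and Lemma \ref{L:F}(i), $\psi\le4AC_0$ on $[1/4,1]$. We claim that $\psi\ge c$ on $[1/2,1]$.

Fix $x\in[1/2,1]$, and let $\tau$ be the first time at which $Y$ exceeds $x$. Markov's inequality gives $\P(\tau\le1/A)\le8C_0/A=1/4$. Wald's identity gives $\E\tau=\E Y_\tau/b(2)\le3$, so $\P(\tau>A)\le1/4$. By Lemma \ref{L:F}(i),
\begin{equation}\label{e:half}
\int_0^x\psi(x-s)\,w_Y(s)\,ds=\int_{1/A}^Ah_Y(r,x)\,dr\ge\frac12 .
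\end{equation}
Let $K=2^k$ be the smallest power of $2$ with $K\ge64AC_0^2$. By {\bf(D)},
$$
w_Y(s)\le KC_0^k\,s\nu(s)+w_Y(Ks),\qquad s\le1 .
$$
The last term vanishes for $s\ge1/4$. Its contribution to \eqref{e:half} is therefore at most $4AC_0\,b(2)/K\le1/4$. By \eqref{e:id},
$$
\psi(x)\ge\frac1A\int_0^x\psi(x-s)\,s\nu(s)\,ds\ge\frac1{4AKC_0^k},
$$
which proves the claim.

Finally, \eqref{e:ver} and $\pi_r*\pi_a=\pi_{r+a}$ give
$$
\int_{[0,1/2]}\bar p(r,1-s)\,\pi_a(ds)\le\frac{2r}{r+a}\,\bar p(r+a,1)\le2\,\bar p(r+a,1).
$$
Integrate this over $r\in[1/A,A]$, and use \eqref{e:Y} and the claim.

(iii) By Lemma \ref{L:F}(iii) with $n=1$, we have $F(r,1)\le e^{1-r/U}$. By (i), the integral over $(0,\delta)$ is thus at most $C\nu(1)U^2$. For the rest we use \eqref{e:ph}, the relation $h=-\partial_rF$ and integration by parts:
$$
\int_\delta^\infty\frac{\bar p(r,1)}{F(r,1)^{1/2}}\,dr
\le2C_0\Big(\delta F(\delta,1)^{1/2}+\int_\delta^\infty F(r,1)^{1/2}\,dr\Big)
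\le Ce^{-\delta/(2U)}\le CUe^{-\delta N/8}.
$$
Here we used $U\le2$ and $1/U\ge N/2$, which follow from \eqref{e:RU}. \qed

Theorem \ref{T:den} and Lemma \ref{L:F}(iii) show that the potential density of $S$ satisfies $\int_0^\infty\bar p(r,t)\,dr\asymp G_c(t)$. This explains the factor $G_c$ in \eqref{e:new}. Under {\bf(S)} we use the following substitute.

\begin{prop}\label{P:denS}
Assume {\bf(S)}. For $r,t>0$ and $a\ge0$,
$$
\bar p(r,t)\le\frac Ct\Big(1+\frac Ur\Big)^{1/\beta_1}F(r/2,t)
\qquad\hbox{and}\qquad
\int_a^{a+U}\bar p(r,t)\,dr\ge c\,\frac Ut\,F(a,t/2).
$$
\end{prop}

\pf The semigroup property gives $\bar p(r,t)\le\|\bar p(r/2,\cdot)\|_\infty F(r/2,t)$. The first bound then follows from Lemma \ref{L:S} and {\bf(S)}.

For the second, replace $S_r$ by $t^{-1}S_{Ur}$, so that $t=U=1$. Fix $r\in[1/8,1/4]$ and put $f=\bar p(r,\cdot)$. By the semigroup property, it suffices to show that $f\ge c$ on $[1/2,1]$. By Lemma \ref{L:F}(iii), $f(x_0)\ge1/e$ for some $x_0\le1/2$. By Lemma \ref{L:S}, $f\ge1/(2e)$ on $[x_0-\ell,x_0]$, where $\ell>0$ depends only on the constants in {\bf(S)}.

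Suppose that $f\ge\kappa>0$ on $[x_0-\ell,x_1]$, where $x_0\le x_1<1$. For $x_1\le x\le(x_1+\theta\ell)\wedge1$, \eqref{e:id} and Lemma \ref{L:S} give
$$
f(x)\ge r\int_{(\theta\ell,\ell]}f(x-s)\,s\,\nu(ds)\ge c\kappa .
$$
After at most $\lceil1/(\theta\ell)\rceil$ such steps we reach $1$. \qed

\subsection{Estimates for the fundamental solution}

Let $V(x,r)\in(0,\infty)$ be the measure of the ball with centre $x$ and radius $r$ in $(E,\rho,\mu)$. Let $\Phi$ be an increasing homeomorphism of $[0,\infty)$. We assume that, for $0<r\le r'$ and $x\in E$,
$$
\frac{V(x,r')}{V(x,r)}\le C\Big(\frac{r'}r\Big)^{d_2},\qquad
c\Big(\frac{r'}r\Big)^{\alpha_1}\le\frac{\Phi(r')}{\Phi(r)}\le C\Big(\frac{r'}r\Big)^{\alpha_2},
$$
with positive exponents. Write
$$
\gamma=d_2/\alpha_1,\qquad z=\rho(x,y),\qquad\zeta=\Phi(z),\qquad v(r)=V(x,\Phi^{-1}(r)).
$$
As in \cite{CKKW1,CKKW2}, we consider a pure jump case and a diffusion case.
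\begin{description}
\item[(J)] $p^0(r,x,y)\simeq\dfrac1{v(r)}\wedge\dfrac r{\zeta v(\zeta)}$.
\item[(C)] $\alpha_1>1$ and $p^0(r,x,y)\asymp v(r)^{-1}e^{-c\,m(r,z)}$. Here $m(r,z)$ is the largest solution of $m\Phi(z/m)=r$, and $m(r,0)=0$.
\end{description}
In case {\bf(C)} with $\zeta>U$, let $n$ be the largest solution of $\Phi(z/n)\,\phi(n/t)=1$. It exists and exceeds $1$, because the left side is $\zeta/U$ at $n=1$ and is $O(n^{1-\alpha_1})$ as $n\to\infty$. In all other cases put $n=1$. Define
$$
\Lambda=\int_{\zeta\wedge U}^U\frac{r\,dr}{v(r)},\qquad
B_c=\begin{cases}
1/v(U)&\hbox{if }\zeta\le U,\\
U/(\zeta v(\zeta))&\hbox{if }\zeta>U\hbox{ in case {\bf(J)}},\\
e^{-cn}/v(U)&\hbox{if }\zeta>U\hbox{ in case {\bf(C)}}.
\end{cases}
$$
The next two theorems assume {\bf(J)} or {\bf(C)} and use these definitions of $\Lambda$ and $B_c$.

\begin{thm}\label{T:D}
Assume {\bf(D)}. Then $q(t,x,y)\asymp G_c(t)B_c+\nu(t)\Lambda$ for $0<t<T$ and $x,y\in E$. The constants depend on the subordinator only through $C_0$.
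\end{thm}

\begin{thm}\label{T:S}
Assume {\bf(S)}. For every integer $j\ge\gamma+1/\beta_1$,
\begin{equation}\label{e:qj}
q_j(t,x,y)\asymp t^{-1}U^{j+1}B_c,\qquad t>0,\ x,y\in E,
\end{equation}
and \eqref{e:iter} holds. The lower bound in \eqref{e:qj} holds for every $j\ge0$.
\end{thm}

Theorems \ref{T:D0} and \ref{T:S0}(i) are the case $V(x,r)\simeq r^d$ and $\Phi(r)=r^\alpha$, in which $\gamma=d/\alpha$.

\medskip\noindent{\bf Proof of Theorem \ref{T:S0}(ii).}
Since $\gamma<2$, we have $\Lambda\le CU^2B_c$. So \eqref{e:old} is \eqref{e:qj} with $j=0$, and the lower bound always holds.

Let $\psi(t)=U(t)^{2-\gamma}/t$. Theorem \ref{T:S} gives $q_1(t,x,x)\ge c\psi(t)$. By \eqref{e:id},
$$
q(t,x,x)\ge c\int_{(t/2,t)}\psi(t-s)\,\nu(ds).
$$
Hence the upper bound in \eqref{e:old} implies \eqref{e:K}.

Conversely, assume \eqref{e:K}. The jumps $s\le t/2$ contribute at most $2\psi(t)/R\le4\psi(t)/U$ to $\sT\psi(t)$. Therefore $\sT\psi(t)\le CU^{1-\gamma}/t$. The function $t\mapsto U(t)^\gamma B_c(t,x,y)$ is non-decreasing, because $n$ is non-increasing in $t$. If the upper bound in \eqref{e:qj} holds for $j+1$, it follows that
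$$
q_{j+1}(s,x,y)\le C\,\psi(s)\,U(t)^{j+\gamma}B_c(t,x,y)\qquad\hbox{for }s\le t .
$$
Applying $\sT$ and using \eqref{e:id} gives the upper bound for $j$. It holds for large $j$ by Theorem \ref{T:S}, and so by downward induction for $j=0$. \qed

\noindent{\bf Proof of Theorem \ref{T:S0}(iii).}
If $\nu$ has a density $\nu(t)\simeq1/(tU)$, then {\bf(D)} holds with $T=\infty$, and $G_c(t)\simeq U/t$. Theorem \ref{T:D0} then gives \eqref{e:old}.

Conversely, assume \eqref{e:old}. Fix $x$ and let $y\to x$ with $y\ne x$. This is possible because points have measure zero and balls do not. Since $\gamma\ge2$, we have $Z:=\int_\zeta^1r^{1-\gamma}\,dr\to\infty$. For $0\le\varphi\in C_c(0,\infty)$, put
$$
I=\int_0^\infty\varphi(t)\,q(t,x,y)\,dt=\int_0^\infty r\,p^0(r,x,y)\,\frac{\E\varphi(S_r)}r\,dr .
$$
On the support of $\varphi$ we have $\Lambda=Z+O(1)$, and $B_c$ is bounded. By \eqref{e:old}, the upper and lower limits of $I/Z$ are thus comparable to $\int\varphi(t)(tU(t))^{-1}\,dt$.

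On the other hand, fix $\eps\in(0,1)$. The range $r>\eps$ contributes $O(1)$ to $I$. For $\zeta<\eps$,
$$
c\int_\zeta^\eps r^{1-\gamma}\,dr\le\int_0^\eps r\,p^0(r,x,y)\,dr\le C(Z+1),
$$
with constants independent of $\eps$. The upper bound is Lemma \ref{L:sp}(iii) below, with $t$ chosen so that $U=1$. By \eqref{e:St}, $r^{-1}\E\varphi(S_r)\to\int\varphi\,d\nu$ as $r\to0$. Letting $y\to x$ and then $\eps\to0$, we find that the upper and lower limits of $I/Z$ are also comparable to $\int\varphi\,d\nu$. None of the comparison constants depends on $\varphi$. Hence $\nu(dt)\simeq(tU(t))^{-1}dt$. \qed

\begin{example}\label{E:ex}\rm
Under {\bf(D)} we have $t^2\nu(t)\le Cb(t)$. Together with \eqref{e:RU}, this shows that $G_c\simeq U/t$ where $N$ is bounded, and that $G_c\simeq\nu(t)U^2$ where $b(t)\simeq t^2\nu(t)$.

(1) {\it Caputo derivatives.} For $\phi(\lambda)=\lambda^\beta$ we may take $C_0=4$. Here $U=t^\beta$, $N=(1-\beta)/\beta$ and $\nu(t)\simeq\beta(1-\beta)t^{-1-\beta}$. Hence, with constants independent of $\beta\in(0,1)$,
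$$
q(t,x,y)\asymp\beta\,t^{\beta-1}B_c+\beta(1-\beta)\,t^{-1-\beta}\Lambda .
$$
For $x\neq y$, the right side tends to the assumed bound for $p^0(t,x,y)$ as $\beta\uparrow1$.

(2) {\it Distributed order derivatives.} Let $\phi(\lambda)=\int\lambda^\beta\,\sigma(d\beta)$, where $\sigma$ is any non-zero finite measure on $(0,1)$. Mixing preserves {\bf(D)}, so again $C_0=4$ and $T=\infty$. Such equations were studied for the Laplacian by Kochubei \cite{K}. If $\sigma$ is Lebesgue measure and $L=1+|\log t|$, then
$$
q(t,x,y)\asymp\begin{cases}
L\,B_c+t^{-2}L^{-2}\Lambda&\hbox{for }t\le1,\hbox{ where }U\simeq tL,\\
t^{-1}B_c+t^{-1}L^{-2}\Lambda&\hbox{for }t\ge1,\hbox{ where }U\simeq L .
\end{cases}
$$
In \eqref{e:old}, the coefficient of $\Lambda$ is too large by the factor $L$ in both ranges, and so is the coefficient of $B_c$ for $t\ge1$.

(3) {\it Logarithmic exponents.} For $\phi(\lambda)=\log(1+\lambda^\beta)$ with $0<\beta<1$, we have $\nu(t)\simeq t^{-1}(1+t)^{-\beta}$, so {\bf(D)} holds with $T=\infty$. For $t\le1$ we get $U\simeq1/L$ and $q(t,x,y)\asymp t^{-1}(L^{-2}B_c+\Lambda)$.

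(4) {\it Exponential tails.} Gamma and tempered stable subordinators satisfy {\bf(D)} for every finite $T$, but not for $T=\infty$. For them Theorem \ref{T:D} gives estimates on bounded time intervals only.
\end{example}

\section{Appendix: Proofs of Theorems \ref{T:D} and \ref{T:S}}

Fix $t$, $x$ and $y$. Put $k(r)=p^0(r,x,y)$ and $r_*=n/\phi(n/t)$. Recall that $U\le r_*\le nU$. The next lemma contains all that we need about $p^0$.

\begin{lemma}\label{L:sp}
Assume {\bf(J)} or {\bf(C)}. The following hold with constants that do not depend on the subordinator.
\begin{itemize}
\item[\rm(i)] If $\zeta\le U$, then $k(r)\le C(1+U/r)^\gamma B_c$. If $\zeta>U$, then $k(r)\le CB_c\,F(r/2,t)^{-1/2}$.
\item[\rm(ii)] $k(r)\ge c\,(U/r)^\gamma B_C$ for $r\ge r_*/8$.
\item[\rm(iii)] If $\zeta\le U$ and $0<\eps\le1$, then $c_\eps\Lambda\le\int_0^{\eps U}rk(r)\,dr\le C(\Lambda+U^2B_c)$.
\end{itemize}
\end{lemma}

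\pf The function $v$ is non-decreasing, and $v(r')\le C(r'/r)^\gamma v(r)$ for $r\le r'$. In case {\bf(C)} with $z>0$, the function $\chi(u)=u\Phi(z/u)$ satisfies
$$
c(u/u')^{\alpha_1-1}\le\chi(u')/\chi(u)\le C(u/u')^{\alpha_2-1}\qquad\hbox{for }u'\le u.
$$
Put $\vartheta=1/(\alpha_2-1)$. Whenever $\chi(u)=r_0$, it follows that
\begin{equation}\label{e:m}
m(r,z)\ge cu\,(r_0/r)^\vartheta\ \hbox{ for }r\le4r_0,\qquad m(r,z)\le C_\eps u\ \hbox{ for }r\ge\eps r_0 .
\end{equation}
This applies to $(u,r_0)=(1,\zeta)$. If $\zeta>U$, it also applies to $(u,r_0)=(n,r_*)$.

(i) The first bound follows from $k(r)\le C/v(r)$. Let $\zeta>U$. In case {\bf(J)}, combine $k(r)\le C(r/U)B_c$ with $F(r/2,t)\le e^{1-r/(2U)}$. In case {\bf(C)} and for $r\le4r_*$, \eqref{e:m} gives
$$
k(r)\le\frac C{v(U)}\Big(1+\frac{r_*}r\Big)^\gamma\exp\big(-cn(r_*/r)^\vartheta\big)\le CB_c .
$$
For $r\ge4r_*$ we have $k(r)\le C/v(U)$, while $F(r/2,t)\le e^{-n}$ by Lemma \ref{L:F}(iii).

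(ii) For $r\ge r_*/8\ge U/8$ we have $1/v(r)\ge c(U/r)^\gamma/v(U)$ and $r\ge cU(U/r)^\gamma$. This settles case {\bf(J)}. In case {\bf(C)} we use in addition that $m(r,z)\le Cn$ by \eqref{e:m}.

(iii) In both cases $k(r)\ge c_\eps/v(r)$ for $r\ge\eps\zeta$. The lower bound follows by substituting $r=\eps s$ in the integral over $(\eps\zeta,\eps U)$. For the upper bound, $\int_\zeta^Urk(r)\,dr\le C\Lambda$. If $\zeta>0$, then $k(r)\le C/v(\zeta)$ for $r\le\zeta$, by {\bf(J)} or by \eqref{e:m}. Hence
$$
\int_0^\zeta rk(r)\,dr\le\frac{C\zeta^2}{v(\zeta)}\le C\int_\zeta^{2\zeta}\frac{r\,dr}{v(r)}\le C\Big(\Lambda+\frac{U^2}{v(U)}\Big).
$$
\qed

In the lower bounds below, a factor $n^{-\gamma}e^{-n}$ is a constant when $n=1$. Otherwise it is absorbed into $B_C$ by increasing $C$.

\medskip\noindent{\bf Proof of Theorem \ref{T:D}.}
(a) {\bf(Upper bound)} Suppose that $\zeta>U$. Since $F(r,t)\le F(r/2,t)$, Lemma \ref{L:sp}(i) and Theorem \ref{T:den}(iii) give $q\le CG_cB_c$.

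Suppose that $\zeta\le U$, and put $\eps=\delta/2$. By \eqref{e:RU}, $\eps U\le\delta R$. We split \eqref{e:q} at $r=\eps U$. Parts (i) and (iii) of Theorem \ref{T:den} and of Lemma \ref{L:sp} give
$$
q\le C\nu(t)\int_0^{\eps U}rk(r)\,dr+CB_c\int_{\eps U}^\infty\bar p(r,t)\,dr\le C\big(\nu(t)\Lambda+G_cB_c\big).
$$

(b) {\bf(Lower bound)} We bound $q$ below by each of the three terms separately. By Theorem \ref{T:den}(i) and Lemma \ref{L:F}(iii),
\begin{equation}\label{e:low}
\bar p(r,t)\ge c\,r\nu(t)e^{-n}\qquad\hbox{for }r\le r_*/4 .
\end{equation}
If $\Lambda>0$, then $\zeta<U$, so $n=1$ and $r_*=U$. Lemma \ref{L:sp}(iii) with $\eps=1/4$ then gives $q\ge c\nu(t)\Lambda$.

Next, integrate \eqref{e:low} against $k$ over $[r_*/8,r_*/4]$. By Lemma \ref{L:sp}(ii),
$$
q\ge c\,\nu(t)\,r_*^2\,n^{-\gamma}e^{-n}B_C\ge c\,\nu(t)U^2B_C .
$$

Finally, apply Theorem \ref{T:den}(ii) with $a=r_*/4$. By \eqref{e:RU}, $a+AR\le Cn(1+N)U$ and $R\ge U/2$. Lemmas \ref{L:F}(iii) and \ref{L:sp}(ii) give
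$$
q\ge c\,\frac Rt\,e^{-AN}e^{-n}\big(n(1+N)\big)^{-\gamma}B_C\ge c\,\frac Ut\,e^{-(A+\gamma)N}B_C .
$$
Averaging the three bounds completes the proof. \qed

\noindent{\bf Proof of Theorem \ref{T:S}.}
In both regimes, Lemma \ref{L:sp}(i) gives $k(r)\le C(1+U/r)^\gamma B_cF(r/2,t)^{-1/2}$. For $j\ge\gamma+1/\beta_1$, Proposition \ref{P:denS} and Lemma \ref{L:F}(iii) therefore yield
$$
q_j(t,x,y)\le\frac{CB_c}t\int_0^\infty r^j\Big(1+\frac Ur\Big)^{\gamma+1/\beta_1}e^{-r/(4U)}\,dr\le C\,\frac{U^{j+1}}t\,B_c .
$$
For the lower bound, let $j\ge0$ and $a=r_*/4$. On $[a,a+U]$ we have $U/4\le r\le2nU$. By Proposition \ref{P:denS} and Lemmas \ref{L:F}(iii) and \ref{L:sp}(ii),
$$
q_j(t,x,y)\ge c\,U^jn^{-\gamma}B_C\int_a^{a+U}\bar p(r,t)\,dr\ge c\,\frac{U^{j+1}}t\,n^{-\gamma}e^{-n}B_C .
$$
This proves \eqref{e:qj}. By \eqref{e:id}, $q=\sT^jq_j$. Since $\sT$ preserves inequalities, \eqref{e:iter} follows. \qed

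\end{document}
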